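\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
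\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The range of the spectral map]{The inverse spectral problem for bounded Hankel operators: concrete spectral data and the range of the spectral map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang and Treil attached abstract spectral data to a bounded Hankel operator $\Gamma$ and its shift $\Gamma S$, and reduced the inverse problem to the asymptotic stability of a contraction. For compact operators they made the data concrete and proved the stability.

We give concrete data for all bounded Hankel operators, whatever the spectral type and multiplicity. We then show that the stability is decided by the absolutely continuous part of the product of the two phase operators: this part has to be concentrated at the singular value zero. No regularity of the phases is assumed.

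When $|\Gamma|$ has countable spectrum, we find exactly when the bijection known for compact operators persists. It does if and only if the spectral shift function has lower density $0$ or upper density $1$ at each positive point that is not an eigenvalue. An example shows that countability cannot be dropped.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Notation}

Hilbert spaces are complex and separable, and $a^*$ is the functional $\la\,\cdot\,,a\ra$. A \emph{conjugation} is a conjugate-linear isometric involution. Limits of operators are strong unless stated otherwise. We also write:
\begin{itemize}
\item $\|X\|_1$ for the trace norm, and $X\equiv Y$ if $X-Y$ is of trace class;
\item $\re X=(X+X^*)/2$ and $\im X=(X-X^*)/2i$;
\item $P_\ac(V)$ for the projection onto the absolutely continuous (a.c.) subspace of a unitary operator $V$.
\end{itemize}

\section{Introduction}

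\subsection{Inverse problems for Hankel operators}
Let $S$ be the shift on $\ell^2=\ell^2(\Z_+)$, and let $\Gamma=(\gamma_{j+k})_{j,k\ge0}$ be a bounded Hankel operator. The spectral invariants of $\Gamma$ alone do not determine it; for self-adjoint $\Gamma$ their possible values were found in \cite{MPT}. In their work on the cubic Szeg\H o equation, G\'erard and Grellier \cite{GG1,GG2} showed that one should consider $\Gamma$ together with $\Gamma S$. They obtained a bijection between compact Hankel operators and an explicit set of spectral data of this pair. Similar bijections exist when both operators are non-negative \cite{GP1}, and when $|\Gamma|$ has finite spectrum \cite{GP2}.

Liang and Treil \cite{LT} defined abstract spectral data for an arbitrary bounded $\Gamma$. They proved that the data determine $\Gamma$, and that a datum comes from a Hankel operator exactly when a certain contraction is asymptotically stable. In the compact case they described the data by measures on the circle and verified the stability.

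G\'erard, Pushnitski and Treil \cite{GPT} studied non-compact operators with simple spectrum. They found that stability can fail, and gave a test for it when the phases are regular at the origin. They also asked for a transparent form of the data in the presence of a.c.\ spectrum and multiplicity.

\subsection{Results of this paper}
Let $\rho$ be the spectral measure of $\Gamma^*\Gamma$ for the vector $\Gamma^*e_0$.

Theorem \ref{t:data} answers the question just mentioned. The datum of any bounded Hankel operator is a triple $(\rho,\nu,\psi)$, where $\nu=\{\nu_x\}$ is a family of probability measures on the circle and $\psi$ is a scalar function with $|\psi|\le1$. The function $\psi$ is needed only over the a.c.\ spectrum.

Theorem \ref{t:range} describes the range of the spectral map, with no assumption on multiplicity or on the phases. The only obstruction is a self-adjoint operator $A_\infty$, which records where in the spectrum of $\Gamma^*\Gamma$ the a.c.\ part of the product of the phases is located. Theorem \ref{t:local} determines, for every $\rho$, which points can be eigenvalues of $A_\infty$. Its harder half is a construction of phases with a prescribed obstruction.

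Theorem \ref{t:countable} is the resulting extension of the compact case. If $\supp\rho$ is countable, a density condition on the spectral shift function is necessary and sufficient for all families of singular measures $\nu_x$ to come from Hankel operators. Proposition \ref{p:tree} disproves the natural extension of this statement to uncountable supports. For such supports Theorem \ref{t:range} still decides each datum, but we do not have an explicit description of the measures $\rho$ for which all phases occur.

\section{Preliminaries}

\subsection{Abstract spectral data}
An \emph{abstract spectral datum} on a Hilbert space $\cH$ is a tuple $(R,R_1,p,J,J_1)$. Here $R,R_1\ge0$ are bounded, $\Ker R=\{0\}$, $p\ne0$,
\[
A-A_1=pp^*,\qquad\text{where }A:=R^2,\quad A_1:=R_1^2,
\]
and $J$, $J_1$ are conjugations commuting with $R$, $R_1$ respectively.

The vector $p$ generates the same cyclic subspace $\cH_0$ for $A$ and for $A_1$, and $A=A_1$ on $\cN:=\cH_0^\perp$. So $\Ker R_1$ is spanned by the projection of $p$ onto it, and we normalize $J_1$ to fix this projection.

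In the notation of \cite{LT}, $J=\boldsymbol\vf\mathfrak J_p$, and $J_1=\boldsymbol\vf_1\mathfrak J_p$ on $(\Ker R_1)^\perp$. Passing to these products removes the equivalence relation used there.

Let $\mathfrak C$ be the coordinatewise conjugation of $\ell^2$. The datum of a Hankel operator $\Gamma\ne0$ is given by
\[
\cH=(\Ker\Gamma)^\perp,\qquad p=\Gamma^*e_0,\qquad
\mathfrak C\Gamma|_\cH=JR,\qquad \mathfrak C\Gamma S|_\cH=J_1R_1 .
\]
Data unitarily equivalent to these are called \emph{Hankel data}.

For any abstract datum, $R_1R^{-1}$ extends to a contraction and $p\in\Ran R$. Put
\begin{equation}\label{e:T}
T:=J_1R_1R^{-1}J,\qquad q:=JR^{-1}p;\qquad\text{then}\quad I-T^*T=qq^*.
\end{equation}
The operator $T$ is denoted by $\Sigma^*$ in \cite{LT}.

\begin{thm}[{\cite[Section 4]{LT}}]\label{t:LT}
An abstract spectral datum is a Hankel datum if and only if $T^n\to0$. The Hankel operator is then unique, and $\gamma_k=\la q,T^kp\ra$.
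\end{thm}

Call a datum \emph{minimal} if no non-zero closed subspace orthogonal to $p$ is invariant for $A$, $J$ and $J_1$. Such a subspace lies in $\cN$, so $T$ acts on it as the isometry $J_1J$. Hence \emph{every Hankel datum is minimal}.

\subsection{Rank one perturbations and exceptional points}
For the standard facts in this subsection see \cite{Si,Ya}. Let $\rho$ and $\rho_1$ be the spectral measures of $A$ and $A_1$ for $p$, and put $\sigma:=\rho+\rho_1$. The possible $\rho$ form the class $\cM$ of non-zero measures on $(0,\infty)$ with bounded support and $\int t^{-1}\dd\rho(t)\le1$. Set
\[
r_z:=(A-z)^{-1}p,\qquad m(z):=\int\frac{\dd\rho(t)}{t-z}-1 .
\]
Then
\begin{equation}\label{e:res}
(A-z)^{-1}-(A_1-z)^{-1}=\frac{r_zr_{\bar z}^*}{m(z)},\qquad
\la r_z,r_w\ra=\frac{m(z)-m(\bar w)}{z-\bar w},
\end{equation}
\begin{equation}\label{e:res1}
(A_1-z)^{-1}p=-\frac{r_z}{m(z)},\qquad
-\frac1{m(z)}=1+\int\frac{\dd\rho_1(t)}{t-z}.
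\end{equation}
So $\rho$ determines $\rho_1$. By the Aronszajn--Donoghue theorem, the a.c.\ parts of these measures are equivalent and their singular parts are mutually singular. The difference $f(A)-f(A_1)$ is compact for continuous $f$, and of trace class for $f\in C^2(\R)$.

The \emph{spectral shift function} $\xi$, $0\le\xi\le1$, is defined by
\[
-m(z)=\exp\Bigl(-\int_\R\frac{\xi(t)\dd t}{t-z}\Bigr).
\]
In the compact case it is the indicator of $\bigcup_k[\mu_k^2,\lambda_k^2]$, where $\lambda_k$, $\mu_k$ are the two interlacing sequences of singular values. Let $\xi_r(x)$ be the mean of $\xi$ over $[x-r,x+r]$.

\begin{defin}
A point $x\ge0$ is \emph{exceptional} for $\rho$ if $\sigma(\{x\})=0$ and
\begin{equation}\label{e:dens}
0<\liminf_{r\to0}\xi_r(x)\le\limsup_{r\to0}\xi_r(x)<1 .
\end{equation}
\end{defin}

The Poisson integral of $\xi$ at $x+iy$ equals $1-\pi^{-1}\arg m(x+iy)$. For every $r>0$ it lies between $\xi_y(x)/\pi$ and $r\xi_r(x)/y+y/r$. The same bounds hold for $1-\xi$. Hence \eqref{e:dens} is equivalent to
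\begin{equation}\label{e:angle}
\liminf_{y\to0+}\ \sin\arg m(x+iy)>0 .
\end{equation}
Exceptional points belong to $\supp\rho$: off this set $m$ is real analytic, and its zeros there are atoms of $\rho_1$.

\subsection{Trace class scattering}
Let $V$ be unitary. Call a vector $v$ \emph{regular} for $V$ if its spectral measure has bounded density. Regular vectors are dense in $\Ran P_\ac(V)$, and by Parseval's identity they satisfy $\sum_n|\la V^nv,g\ra|^2\le M_v\|g\|^2$ for all $g$. The Schmidt expansion then gives Rosenblum's estimate
\begin{equation}\label{e:Ros}
\sum_{n\in\Z}|\la DV^nv,V^nv\ra|\le M_v\|D\|_1 .
\end{equation}
The next lemma is the unitary version of Pearson's theorem \cite{Pe}; we recall its proof.

\begin{lm}\label{l:scat}
Let $V_1$, $V_2$ be unitary operators, possibly on different spaces, and let $X$ be bounded with $XV_1\equiv V_2X$. Then $\lim_{n\to\infty}V_2^{-n}XV_1^nP_\ac(V_1)$ exists and has range in $\Ran P_\ac(V_2)$. Moreover,
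\[
XV_1^nP_\ac(V_1)\to0\quad\Longleftrightarrow\quad X^*V_2^nP_\ac(V_2)\to0 .
\]
\end{lm}

\begin{proof}
Let $D=XV_1-V_2X=\sum_is_if_ig_i^*$ be the Schmidt expansion. The operator $Z=V_2^{-n}XV_1^n-V_2^{-k}XV_1^k$ is compact, and
\[
Z':=V_2^{-1}ZV_1=Z+V_2^{-n-1}DV_1^n-V_2^{-k-1}DV_1^k .
\]
Let $v$ be regular for $V_1$ and $v_j=V_1^jv$. Then $Zv_j\to0$ and $\|Zv_{j+1}\|=\|Z'v_j\|$, so
\begin{align*}
\|Zv\|^2&=\sum_{j\ge0}\re\la(Z-Z')v_j,(Z+Z')v_j\ra\\
&\le8\|X\|M_v^{1/2}\sum_is_i\Bigl(\sum_{j\ge\min(n,k)}|\la v_j,g_i\ra|^2\Bigr)^{1/2}.
\end{align*}
This tends to $0$ as $n,k\to\infty$. So the limit exists. It intertwines $V_1$ with $V_2$, which gives the statement about the range. The corresponding limit for $X^*$ exists for the same reason, and the two limits are mutually adjoint.
\end{proof}

\section{Concrete spectral data in the general case}\label{s:data}

\subsection{Setup}
Given $\rho\in\cM$, split $[0,\infty)$ into Borel sets $E_a$, $E_0$ and $E_1\ni0$, on which $\sigma$ coincides respectively with its a.c.\ part, the singular part of $\rho$, and the singular part of $\rho_1$.

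\begin{defin}
A \emph{concrete spectral datum} is a triple $(\rho,\nu,\psi)$, where
\begin{enumerate}
\item $\rho\in\cM$;
\item $\nu=\{\nu_x\}$ is a Borel family of probability measures on $\T$, defined for $\sigma$-a.e.\ $x>0$;
\item $\psi$ is a Borel function on $E_a\times\T$ with $|\psi|\le1$, defined a.e.\ with respect to the measure $\mathrm d\mu(x,\zeta):=\mathrm d\nu_x(\zeta)\dd\sigma(x)$.
\end{enumerate}
\end{defin}
We always extend $\nu$ and $\psi$ by
\begin{equation}\label{e:conv}
\nu_0=\delta_1,\qquad \psi=\bar\zeta\ \text{ on }E_0\times\T,\qquad \psi=1\ \text{ on }E_1\times\T .
\end{equation}

Let us attach such a triple to an abstract datum. The conjugations $J$ and $J_1$ commute with different operators, so we first move them to a space where they commute with the same one. Let
\[
\cL:=L^2(\sigma)\oplus\cN,\qquad \wh A:=x\oplus A|_\cN,\qquad e:=1\oplus0 .
\]
Define isometries $\iota,\iota_1\colon\cH\to\cL$, equal to the identity on $\cN$, by
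\begin{equation}\label{e:iota}
\iota f(A)p=f\sqrt{\mathrm d\rho/\mathrm d\sigma},\qquad
\iota_1f(A_1)p=f\sqrt{\mathrm d\rho_1/\mathrm d\sigma}.
\end{equation}
Then $\iota A=\wh A\iota$ and $\iota_1A_1=\wh A\iota_1$. The orthogonal complements of the ranges are $L^2(E_1,\sigma)$ for $\iota$ and $L^2(E_0,\sigma)$ for $\iota_1$.

Let $\wh J$ act as $\iota J\iota^*$ on $\Ran\iota$ and as complex conjugation on its complement. Define $\wh J_1$ from $\iota_1$ and $J_1$ in the same way. Both are conjugations commuting with $\wh A$, so the unitary operator $W:=\wh J_1\wh J$ commutes with $\wh A$ as well. Define $\mu$ and $\psi$ by
\begin{equation}\label{e:mupsi}
\la g(\wh A,W)e,e\ra=\int g\dd\mu,\qquad
\la g(\wh A,W)\wh Je,e\ra=\int g\psi\dd\mu
\end{equation}
for bounded Borel functions $g(x,\zeta)$. The first marginal of $\mu$ is $\sigma$, and disintegration gives the measures $\nu_x$.

\subsection{The representation}

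\begin{thm}\label{t:data}
Formulas \eqref{e:mupsi} define a bijection between the unitary equivalence classes of minimal abstract spectral data and the concrete spectral data. In particular, every non-zero bounded Hankel operator is determined by its triple $(\rho,\nu,\psi)$.
\end{thm}

\begin{proof}
Write $g$ for $g(\wh A,W)$. Since $\wh JW\wh J=W^*$, we have $\wh Jg=\bar g\wh J$. So the vectors $e$ and $\wh Je$ have the same spectral measure $\mu$. By the Cauchy--Schwarz inequality, $\psi$ exists and $|\psi|\le1$.

The vector $\1_{E_1}e$ is fixed by $\wh J$. The vector $\1_{E_0}e$ is fixed by $\wh J_1$, so $\wh J$ maps it to $W^*\1_{E_0}e$. Both conjugations fix $\1_{\{0\}}e$. This proves \eqref{e:conv}, so we do get a concrete datum.

\emph{Injectivity.} An $\wh A$-invariant subspace orthogonal to $e$ lies in $\cN$. A subspace of $\cN$ is invariant for $\wh A,\wh J,\wh J_1$ if and only if it is invariant for $A,J,J_1$. Thus minimality means that the vectors $ge+h\wh Je$ are dense in $\cL$.

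Put $\Delta=(1-|\psi|^2)^{1/2}$. By \eqref{e:mupsi}, for a minimal datum the map $ge+h\wh Je\mapsto(g+h\psi,\,h\Delta)$ is a unitary identification
\begin{equation}\label{e:model1}
\cL=L^2(\mu)\oplus L^2(\{\Delta>0\},\mu),\qquad \wh A=x,\quad W=\zeta,\quad e=(1,0).
\end{equation}
As $\wh Je=(\psi,\Delta)$ and $\wh Jg=\bar g\wh J$, the conjugations become
\begin{equation}\label{e:model2}
\wh J(f_1,f_2)=(\psi\bar f_1+\Delta\bar f_2,\ \Delta\bar f_1-\bar\psi\bar f_2),\qquad \wh J_1=\zeta\wh J .
\end{equation}
Here $L^2(\sigma)$ consists of the pairs $(f(x),0)$, and $\cN$ is its orthogonal complement. The original datum is recovered as
\begin{equation}\label{e:model3}
\begin{gathered}
\cH=L^2(\rho)\oplus\cN,\qquad A=x\oplus\wh A|_\cN,\qquad p=1\oplus0,\\
J=\iota^*\wh J\iota,\qquad J_1=\iota_1^*\wh J_1\iota_1 .
\end{gathered}
\end{equation}
So it is determined by $(\rho,\nu,\psi)$.

\emph{Surjectivity.} Given a concrete datum, take \eqref{e:model1}--\eqref{e:model3} and \eqref{e:iota} as definitions. The matrix in \eqref{e:model2} is symmetric and unitary, so $\wh J$ and $\wh J_1$ are conjugations. By \eqref{e:conv} they act as complex conjugation on $L^2(E_1,\sigma)$ and on $L^2(E_0,\sigma)$ respectively. Hence they preserve $\Ran\iota$ and $\Ran\iota_1$, and $J$, $J_1$ are conjugations commuting with $A$, $A_1$.

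We have $A_1\ge0$ because $\rho\in\cM$. The convention at $x=0$ gives $\Ker A=\{0\}$ and the normalization of $J_1$. Finally, the vectors $ge+h\wh Je$ are dense in $\cL$ and \eqref{e:mupsi} holds. So the datum is minimal and has the prescribed triple.
\end{proof}

From now on we identify minimal data with concrete ones. If $\rho$ is singular there is no $\psi$, and the datum is just $\rho$ and the family $\nu$. In general, by \eqref{e:model1}, the multiplicity of $A$ at $x$ is
\[
\dim L^2(\nu_x)+\dim L^2(\{|\psi(x,\cdot)|<1\},\nu_x)-\1_{E_1}(x).
\]

\subsection{The case of a cyclic vector}
Let $\rho\in\cM$, and let $\vf,\vf_1$ be unimodular Borel functions with $\vf_1(0)=1$. The \emph{simple datum} with \emph{phases} $\vf,\vf_1$ is given by $\cH=L^2(\rho)$, $A=x$, $p=1$ and
\[
Jg=\vf(A)\bar g,\qquad J_1g=\vf_1(A_1)\bar g .
\]
These are the data considered in \cite{GPT}. They are minimal. Since $\cL=L^2(\sigma)$, all $\nu_x$ are point masses.

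\section{The range of the spectral map}\label{s:range}

\subsection{Setup}
For an abstract datum put
\[
U:=J_1J,\qquad \cH_\ac:=\Ran P_\ac(U).
\]
For a simple datum, $U=\vf_1(A_1)\vf(A)^*$. The commutator $AU-UA$ has finite rank, so by Lemma \ref{l:scat} the limit
\[
A_\infty:=\lim_{n\to\infty}U^{-n}AU^n\big|_{\cH_\ac}
\]
exists and is a non-negative operator on $\cH_\ac$. For polynomials $f$, and hence for all continuous $f$,
\begin{equation}\label{e:symbol}
U^{-n}f(A)U^nv\to f(A_\infty)v,\qquad v\in\cH_\ac .
\end{equation}
In particular $\spec A_\infty\subset\spec A$.

\subsection{Results}

\begin{thm}\label{t:range}
A concrete spectral datum comes from a Hankel operator if and only if $A_\infty=0$, that is, if and only if $RU^nP_\ac(U)\to0$.
\end{thm}

\begin{thm}\label{t:local}
Let $\rho\in\cM$.
\begin{enumerate}
\item Let $x>0$ be an atom of $\sigma$. For any concrete datum $(\rho,\nu,\psi)$, the point $x$ is an eigenvalue of $A_\infty$ if and only if $\nu_x$ is not singular.
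\item Let $x>0$ be neither an atom of $\sigma$ nor exceptional. Then $x$ is not an eigenvalue of $A_\infty$ for any concrete datum $(\rho,\nu,\psi)$.
\item Let $x\ge0$ be exceptional. Then there is a unimodular function $\vf$, real analytic off $x$, such that the simple datum with phases $\vf_1=\vf$ has $\cH_\ac\ne\{0\}$ and $A_\infty=xI$.
\end{enumerate}
\end{thm}

\subsection{First consequences}
Since $U^nP_\ac(U)\to0$ weakly, the condition of Theorem \ref{t:range} holds whenever $R$ is compact. It also holds whenever $U$ is singular. For phases with countably many singularities it takes an explicit form. Note that nothing is required below of $\vf$, or of the behavior of $\vf_1$ near $0$.

\begin{cor}\label{c:smooth}
Let $Z$ be a closed countable set containing no positive exceptional point of $\rho$, and let $\vf_1$ be of class $C^2$ on $(0,\infty)\setminus Z$. The simple datum with phases $\vf,\vf_1$ is a Hankel datum if and only if the image of $\rho$ under $\vf_1\bar\vf$ is a singular measure on $\T$.
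\end{cor}

\begin{proof}
We may assume $0\in Z$. Put $U_0=(\vf_1\bar\vf)(A)$. For real $g\in C_c^\infty((0,\infty)\setminus Z)$,
\[
g(A)U\equiv(g\vf_1)(A_1)\vf(A)^*\equiv U_0g(A).
\]
By Lemma \ref{l:scat}, $g(A_\infty)=0$ if and only if $g(A)P_\ac(U_0)=0$.

The first equality holds for all such $g$ exactly when $\spec A_\infty\subset Z$. An operator with countable spectrum has a basis of eigenvectors, so by Theorem \ref{t:local}(i),(ii) this means $A_\infty=0$. The second equality holds for all $g$ exactly when $\Ran P_\ac(U_0)\subset L^2(Z,\rho)$. As $U_0$ is diagonal on that subspace, this means $P_\ac(U_0)=0$.
\end{proof}

\subsection{Proofs}
Here we prove Theorem \ref{t:range} and parts (i), (ii) of Theorem \ref{t:local}. Part (iii) is proved in Section \ref{s:constr}.

Put $H=JR$. Both $H$ and $J_1R_1$ are symmetric, in the sense that $\la Hg,h\ra=\la Hh,g\ra$. Since $TH=J_1R_1$, it follows that
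\begin{equation}\label{e:TH}
TH=J_1R_1=HT^*,\qquad RT^*=U^*R_1 .
\end{equation}

\begin{lm}\label{l:nosing}
For a minimal datum, the minimal unitary dilation of $T^*$ is absolutely continuous.
\end{lm}

\begin{proof}
By \cite[Theorems I.3.2 and II.6.4]{SNF} there is a reducing decomposition $\cH=\cH_s\oplus\cH_a$, where $T|_{\cH_s}$ is a singular unitary operator and $T|_{\cH_a}$ has an a.c.\ minimal unitary dilation. We must show that $\cH_s=\{0\}$.

Let $g\in\cH_s$ and $h\in\cH_a$. By \eqref{e:TH} and the symmetry of $H$,
\[
\la T^nHg,h\ra=\la T^nHh,g\ra,\qquad n\ge0 .
\]
The left side is the $n$th moment of an a.c.\ complex measure on $\T$, and the right side is the $n$th moment of a singular one. By the F.\ and M.\ Riesz theorem the difference of these measures is a.c., so the singular one vanishes. Taking $n=0$, we see that $H$ preserves $\cH_s$ and $\cH_a$.

Hence $\cH_s$ is invariant for $A=H^2$, for $J$, and for $J_1R_1=TH$. By \eqref{e:T} we have $q\in\cH_a$, so $p=Hq\perp\cH_s$. Thus $\cH_s\subset\cN$, the operator $R_1=R$ has dense range in $\cH_s$, and $\cH_s$ is invariant for $J_1$ too. Minimality gives $\cH_s=\{0\}$.
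\end{proof}

\begin{proof}[Proof of Theorem \ref{t:range}]
Let $f(t)=e^{-1/t}$ and $g(t)=t^{-1/2}f(t)$ for $t>0$, both extended by zero to smooth functions on $\R$. For a bounded sequence $h_n$, we have $Rh_n\to0$ if and only if $f(A)h_n\to0$. Since $H$ has dense range and $T^nH=JRT^{*n}$,
\begin{equation}\label{e:step1}
T^n\to0\quad\Longleftrightarrow\quad f(A)T^{*n}\to0 .
\end{equation}
Next, $g(A)U^*=Jg(A)J_1\equiv U^*g(A_1)$. So \eqref{e:TH} gives
\[
f(A)T^*=g(A)U^*R_1\equiv U^*f(A_1)\equiv U^*f(A).
\]

Let $V$ be the minimal unitary dilation of $T^*$, acting on $\cK\supset\cH$, and let $P$ be the projection onto $\cH$. The operator $PV(I-P)$ has rank one, because $PV(I-P)V^*|_\cH=I-T^*T$. Therefore $X:=f(A)P\colon\cK\to\cH$ satisfies $XV\equiv U^*X$.

The subspaces $V^k\cH$, $k\in\Z$, span $\cK$, so the right side of \eqref{e:step1} means that $XV^n\to0$. By Lemmas \ref{l:nosing} and \ref{l:scat} this is equivalent to $f(A)U^{-n}P_\ac(U)\to0$. The conjugation $J$ commutes with $f(A)$ and satisfies $JUJ=U^{-1}$, so we may replace $-n$ by $n$. By \eqref{e:symbol} the resulting condition is $f(A_\infty)=0$, that is, $A_\infty=0$. Now apply Theorem \ref{t:LT}.
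\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}\textup{(i),(ii)}]
Let $x>0$ be non-exceptional. Put $z=x+iy$,
\[
h_y(t)=\frac{y^2}{(t-x)^2+y^2},\qquad h_0=\1_{\{x\}},\qquad D_y=h_y(A)-h_y(A_1).
\]
Then $D_y\to D_0$ strongly as $y\to0$, and $D_y=y\im\bigl(r_zr_{\bar z}^*/m(z)\bigr)$ by \eqref{e:res}. We claim that
\begin{equation}\label{e:small}
\liminf_{y\to0}\|D_y-D_0\|_1=0 .
\end{equation}

If $\sigma(\{x\})=0$, then $D_0=0$ and $\|D_y\|_1\le y\|r_z\|^2/|m(z)|=\sin\arg m(z)$. So \eqref{e:small} follows from the failure of \eqref{e:angle}. If $\rho(\{x\})>0$, then $yr_z$ and $yr_{\bar z}$ converge in norm and $ym(z)\to i\rho(\{x\})\ne0$, so $D_y$ converges in trace norm. If $\rho_1(\{x\})>0$, the same argument applies after passing to $A_1$ by \eqref{e:res1}. This proves the claim.

The operator $G_y=h_y(A)-h_0(A)$ commutes with $J$, and $G_y-(D_y-D_0)$ commutes with $J_1$. Hence $\|U^*G_yU-G_y\|_1\le2\|D_y-D_0\|_1$. For $v$ regular for $U$, telescoping and \eqref{e:Ros} give
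\[
\sup_{n\ge0}|\la G_yU^nv,U^nv\ra|\le|\la G_yv,v\ra|+2M_v\|D_y-D_0\|_1 .
\]
The right side tends to zero along a sequence $y\to0$. Using \eqref{e:symbol} for $h_y$, and then the density of regular vectors, we obtain
\begin{equation}\label{e:atom}
\|h_0(A_\infty)v\|=\lim_{n\to\infty}\|h_0(A)U^nv\|,\qquad v\in\cH_\ac .
\end{equation}
If $\sigma(\{x\})=0$, then $h_0(A)=0$ by \eqref{e:model1} and \eqref{e:model3}. This proves (ii).

Now let $x$ be an atom of $\sigma$. By \eqref{e:conv} and \eqref{e:model1}, the restriction $W_x$ of $W$ to $\cL_x=\Ker(\wh A-x)$ is unitarily equivalent to multiplication by $\zeta$ in $L^2(\nu_x)$. Consider the operators $X=h_0(\wh A)\iota$ and $X_1=h_0(\wh A)\iota_1$ from $\cH$ to $\cL_x$. They agree on $\cN$ and map $\cH_0$ into one line, so $X\equiv X_1$. Also $XJ=\wh JX$ and $X_1J_1=\wh J_1X_1$. Hence $XU\equiv W_xX$.

Moreover, $\|Xh\|=\|h_0(A)h\|$ for all $h$, and $XX^*\equiv I$. By \eqref{e:atom} and Lemma \ref{l:scat},
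\[
h_0(A_\infty)=0\iff X^*W_x^nP_\ac(W_x)\to0\iff P_\ac(W_x)=0 .
\]
This proves (i).
\end{proof}

\section{Construction of phases at an exceptional point}\label{s:constr}

We prove Theorem \ref{t:local}(iii). The phase will be $e^{if}$, where $f$ is a sum of simple fractions at a lacunary sequence of scales. The spectral problem for $U$ then reduces to one for a Jacobi matrix with a small non-local error. The error does not decay along the matrix, so it could destroy the a.c.\ spectrum. We prevent this by adjusting two parameters at each scale.

We work in $L^2(\rho)$ and translate the variable so that $x=0$; positivity of $A$ is not used. An operator is \emph{real} if it commutes with complex conjugation. Both $A$ and $A_1$ are real.

\subsection{One fraction for each scale}
Write $m(iy)=M_ye^{i\theta_y}$ with $M_y>0$. By \eqref{e:angle} there is $\delta>0$ such that $\delta\le\theta_y\le\pi-\delta$ for $0<y\le1$. All constants in this section depend only on $\delta$.

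The functions $\alpha(y)=yM_y$ and $\beta(y)=y/M_y$ are non-decreasing, because $y|m'(iy)|\le\im m(iy)$. They tend to $0$ with $y$, because neither $\rho$ nor $\rho_1$ has an atom at $0$. For $0<y'\le y\le1$ put $\Lambda=(M_y/M_{y'})^{1/2}$ and
\[
\kappa(y,y'):=\sqrt{\frac{\alpha(y')}{\alpha(y)}}+\sqrt{\frac{\beta(y')}{\beta(y)}}=\sqrt{\frac{y'}y}\,(\Lambda+\Lambda^{-1}).
\]
Since $\alpha(y)\beta(y)=y^2$, this continuous function increases strictly from $0$ to $2$ as $y'$ runs through $(0,y]$. Also
\begin{equation}\label{e:kappa}
\kappa(y,y')\ge2\sqrt{y'/y},\qquad \kappa(y,y'')\le\kappa(y,y')\kappa(y',y'').
\end{equation}

Let $q_y=\beta(y)^{1/2}e^{-i\theta_y/2}r_{iy}$. By \eqref{e:res}, $\|q_y\|^2=\sin\theta_y\le1$. For $y'<y$, the products $\la q_y,q_{y'}\ra$ and $\la q_y,\bar q_{y'}\ra$ equal
\[
\frac{\sqrt{yy'}}{i(y\pm y')}\Bigl(\Lambda e^{i(\theta_y\pm\theta_{y'})/2}-\Lambda^{-1}e^{-i(\theta_y\pm\theta_{y'})/2}\Bigr),
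\]
with the upper and the lower signs respectively. So for $y'\le y/2$ we have
\begin{gather}
|\la q_y,q_{y'}\ra|+|\la q_y,\bar q_{y'}\ra|\le3\kappa(y,y'),\label{e:upper}\\
\la\re q_y,\re q_{y'}\ra=\kappa(y,y')\Bigl(\sin\frac{\theta_y}2\cos\frac{\theta_{y'}}2+O(y'/y)\Bigr).\label{e:lower}
\end{gather}
Choose $c_*\in(0,1/2)$ so that the last bracket is at least $\frac12\sin^2(\delta/2)$ for $y'\le c_*y$. Taking $y'=c_*y$ in \eqref{e:lower}, we see that $\|\re q_y\|\ge c>0$. Put $v_y=\re q_y/\|\re q_y\|$. Then for some $C_0\ge1$,
\begin{equation}\label{e:omega}
\omega(y,y'):=\frac{\la v_y,v_{y'}\ra}{\kappa(y,y')}\in[1/C_0,C_0],\qquad y'\le c_*y .
\end{equation}

Let $\chi_y=\la q_y,v_y\ra$, so that $c\le\re\chi_y\le|\chi_y|\le1$. We can write
\[
q_y=\chi_yv_y+i|\chi_y|w_y,
\]
where $w_y$ is real and orthogonal to $v_y$. Both $v_y$ and $w_y$ are combinations of $q_y$ and $\bar q_y$ with bounded coefficients. Define
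\[
f_y(t):=-\re\frac{y}{\chi_y(\re\chi_y)(t-iy)} .
\]
By \eqref{e:res}, $y[(A-iy)^{-1}-(A_1-iy)^{-1}]=q_y\bar q_y^{\,*}$. Expanding $q_y$, we get
\begin{equation}\label{e:fy}
f_y(A_1)-f_y(A)=\re\frac{q_y\bar q_y^{\,*}}{\chi_y\re\chi_y}=v_yv_y^*-w_yw_y^* .
\end{equation}

\subsection{A family of phases}
Let $\Pi$ be the set of pairs of real sequences $(s,b)=(s_n,b_n)_{n\ge0}$ with
\[
1/(2C_0)\le s_n\le2C_0,\qquad |b_n|\le1,
\]
in the product topology. Let $\tau>0$ be small. All estimates below are uniform in $(s,b)\in\Pi$ and in sufficiently small $\tau$.

Define $y_0=1$ and $\kappa(y_n,y_{n+1})=\tau s_n$. Each $y_n$ depends continuously on $s$, and by \eqref{e:kappa}
\begin{equation}\label{e:lac}
y_{n+1}\le(C_0\tau)^2y_n,\qquad \kappa(y_n,y_k)\le(2C_0\tau)^{k-n}\quad(k>n).
\end{equation}
Write $v_n=v_{y_n}$, $w_n=w_{y_n}$, $c_n=(1-\tau b_n)^{-1}$, and put
\[
f:=\tau^2\sum_{n\ge0}c_nf_{y_n},\qquad \vf:=e^{if}.
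\]
By \eqref{e:lac}, $f$ is real analytic off $0$. The operator $U=\vf(A_1)\vf(A)^*$ is unitarily equivalent to
\[
V:=e^{-if(A)/2}e^{if(A_1)}e^{-if(A)/2}.
\]
Complex conjugation turns $V$ into $V^*$, so $L:=\tau^{-2}\im V$ is real and self-adjoint. We will choose $(s,b)$ so that $L$ has a.c.\ spectrum.

\subsection{Reduction to a Jacobi matrix}
Decompose $L^2(\rho)$ according to the sets $\Delta_0=\{|t|>y_1\}$ and $\Delta_k=\{y_{k+1}<|t|\le y_k\}$, $k\ge1$, and decompose $\ell^2$ into coordinate lines. An operator between any two of these spaces is then a block matrix, and we set
\[
\|X\|_*:=\sum_{d\in\Z}4^{|d|}\sup_n\|X_{n,n+d}\| .
\]
This norm is submultiplicative, is preserved by taking adjoints, and dominates the operator norm. In this subsection $O(\cdot)$ for operators refers to $\|\cdot\|_*$.

Define $Q,Q_1\colon\ell^2\to L^2(\rho)$ by $Qe_n=v_n$ and $Q_1e_n=w_n$. We have $|q_y(t)|^2=\beta(y)/(t^2+y^2)$ and $\int(t^2+r^2)^{-1}\dd\rho\le1/\beta(r)$. Therefore
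\[
\int_{|t|\le r}|q_y|^2\dd\rho\le\frac{2\alpha(r)}{\alpha(y)},\qquad
\int_{|t|>r}|q_y|^2\dd\rho\le\frac{2\beta(y)}{\beta(r)} .
\]
Together with \eqref{e:lac} this gives
\begin{equation}\label{e:loc}
\|\1_{\Delta_k}v_n\|+\|\1_{\Delta_k}w_n\|\le C\,10^{-|n-k|},
\end{equation}
so $Q$ and $Q_1$ are $O(1)$.

Let $\cJ(a,b)$ be the Jacobi matrix with diagonal entries $b_n$ and off-diagonal entries $a_n$. Put $a_n=s_n\omega(y_n,y_{n+1})$. By \eqref{e:upper}, \eqref{e:omega}, \eqref{e:lac} and $v_n\perp w_n$,
\begin{equation}\label{e:Gram}
\begin{gathered}
Q^*Q=I+\tau\cJ(a,0)+O(\tau^2),\\
Q^*Q_1=O(\tau),\qquad Q_1^*Q_1=\diag(\|w_n\|^2)+O(\tau).
\end{gathered}
\end{equation}
Let $B=\diag(c_n)$ and $D=QBQ^*-Q_1BQ_1^*$.

\begin{lm}\label{l:L}
$L=D+O(\tau^2)$.
\end{lm}

\begin{proof}
We have $|f_y(t)|\le C\min(1,y/|t|)$ and $|f_y(t)-f_y(0)|\le C|t|/y$. So on $\Delta_k$ the function $f$ equals $\tau^2\sum_{n<k}c_nf_{y_n}(0)+O(\tau^2)$. Its oscillation on $\Delta_k\cup\Delta_l$ is therefore at most $C\tau^2(1+|k-l|)$. By \eqref{e:loc}, $\|D_{kl}\|\le C(1+|k-l|)10^{-|k-l|}$. It follows that
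\[
D(r):=e^{-irf(A)}De^{irf(A)}=D+O(\tau^2),\qquad|r|\le1 .
\]
The operators $G(r)=e^{-irf(A)}e^{irf(A_1)}$ satisfy
\[
G(r)=I+i\tau^2\int_0^rD(r')G(r')\dd r' .
\]
Indeed, for partial sums of the series defining $f$ this is Duhamel's formula combined with \eqref{e:fy}. We can pass to the strong limit because $0$ is not an eigenvalue of $A$ or $A_1$.

Iterating the equation, we get $G(1)=I+i\tau^2D+O(\tau^4)$. Conjugation by $e^{if(A)/2}$ preserves $\|\cdot\|_*$ and takes $G(1)$ to $V$. So $V=I+i\tau^2D+O(\tau^4)$.
\end{proof}

Thus $N:=QBQ^*-L=Q_1BQ_1^*+O(\tau^2)$. Let $E=1+\tau\lambda$, where $\lambda$ is complex and $|\lambda|\le5$. By \eqref{e:Gram}, the operator $EB^{-1}+Q_1^*Q_1=\diag(1+\|w_n\|^2)+O(\tau)$ has an inverse which is $O(1)$. Hence $E+N$ is invertible, and
\[
E(E+N)^{-1}=I-Q_1(EB^{-1}+Q_1^*Q_1)^{-1}Q_1^*+O(\tau^2).
\]
Using \eqref{e:Gram} again, we get $EQ^*(E+N)^{-1}Q=I+\tau\cJ(a,0)+O(\tau^2)$. Therefore
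\begin{equation}\label{e:Jacobi}
\frac E\tau\bigl[Q^*(E+N)^{-1}Q-B^{-1}\bigr]=\cJ(a,b)-\lambda+Y(s,b;\lambda),\qquad Y=O(\tau).
\end{equation}

The entries of $Y$ are analytic in $\lambda$ and real for real $\lambda$. They are also jointly continuous in $(s,b,\lambda)$. Indeed, each $v_n$, and each value $f(t)$ with $t\ne0$, is continuous on $\Pi$, so $L$ is strongly continuous. For $g$ vanishing near $0$, the series $QBQ^*g=\sum c_n\la g,v_n\ra v_n$ converges uniformly on $\Pi$ by \eqref{e:lac} and \eqref{e:loc}. So $N$ is strongly continuous, and so are the uniformly bounded operators $(E+N)^{-1}$.

\subsection{Choice of the parameters}
The following lemma is proved in the Appendix.

\begin{lm}\label{l:tune}
Let $\omega_n\colon\Pi\to[1/C_0,C_0]$ be continuous. Let $Y_{nk}(s,b;\lambda)$ be continuous on $\Pi\times\{|\lambda|\le5\}$, analytic in $\lambda$, real for real $\lambda$, and let $|Y_{nk}|\le10^{-6}\,4^{-|n-k|}$.

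Then there are $(s,b)\in\Pi$ with $b_0=0$, and functions $h$, $u_n$ analytic in $1/2<|z|<2$, such that for $a_n=s_n\omega_n(s,b)$ and $\lambda=z+1/z$,
\begin{equation}\label{e:Jost}
\bigl(\cJ(a,b)-\lambda+Y(s,b;\lambda)\bigr)u(z)=h(z)e_0 .
\end{equation}
Moreover $u_0=1$, $|h(z)+1/z|\le1/10$, and $u(z)=(u_n(z))_{n\ge0}\in\ell^2$ for $|z|<3/4$.
\end{lm}

\begin{proof}[Proof of Theorem \ref{t:local}\textup{(iii)}]
Fix $\tau$ so small that Lemma \ref{l:tune} applies to \eqref{e:Jacobi} with $\omega_n=\omega(y_n,y_{n+1})$, and take $(s,b)$ from the lemma.

Let $1/2<|z|<3/4$ and $\im z>0$. Then $E=1+\tau(z+1/z)$ is not real. By \eqref{e:Jacobi} and \eqref{e:Jost}, the vector $g=(E+N)^{-1}Qu(z)$ satisfies
\[
Q^*g=B^{-1}u(z)+\frac{\tau h(z)}Ee_0 .
\]
Since $c_0=u_0=1$, we get $(L-E)g=QBQ^*g-Qu=(\tau h/E)v_0$ and $\la g,v_0\ra=1+\tau h/E$. Hence
\[
\la(L-E)^{-1}v_0,v_0\ra=1+\frac{E}{\tau h(z)} .
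\]
By analytic continuation this holds for $1/2<|z|<1$, $\im z>0$. The right side is continuous and non-real on an arc of $\T$ around $i$. So the Cauchy transform of the spectral measure of $L$ for $v_0$ has non-real boundary values on an interval, and $L$ has a.c.\ spectrum. Since $L$ is a Lipschitz function of $V$, the operators $V$ and $U$ are not singular. Thus $\cH_\ac\ne\{0\}$.

Now undo the translation. Multiplying $\vf$ by a constant does not change $U$, so we may assume $\vf(0)=1$. If $k$ is continuous and vanishes near $x$, then $k\vf$ is continuous, so $k(A)(U-I)$ is compact. By \eqref{e:symbol}, $k(A_\infty)(U-I)=0$ on $\cH_\ac$. As $U-I$ has dense range in $\cH_\ac$, we get $k(A_\infty)=0$. Therefore $A_\infty=xI$.
\end{proof}

\section{The inverse problem for operators with countable spectrum}\label{s:countable}

\subsection{When the stability is automatic}
Suppose the closed set $\supp\rho$ is countable. The function $m$ has at most one zero in each complementary interval, so $\supp\sigma$ is countable too. A concrete datum over $\rho$ is then a family of probability measures $\nu_x$ indexed by the positive atoms of $\sigma$.

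\begin{thm}\label{t:countable}
Let $\rho\in\cM$ have countable closed support. The following are equivalent.
\begin{enumerate}
\item The measure $\rho$ has no exceptional points in $(0,\infty)$.
\item The map $\Gamma\mapsto\{\nu_x\}$ is a bijection from the Hankel operators with spectral measure $\rho$ onto the set of all families of singular probability measures on $\T$ indexed by the positive atoms of $\sigma$.
\item Every simple datum with measure $\rho$ is a Hankel datum.
\end{enumerate}
\end{thm}

\begin{proof}
For a concrete datum, $\spec A_\infty\subset\spec A\subset\supp\sigma$ is countable. So $A_\infty=0$ if and only if $A_\infty$ has no positive eigenvalue. Under (i), by Theorem \ref{t:local}(i),(ii), this happens exactly when all $\nu_x$ are singular. Theorems \ref{t:data} and \ref{t:range} now give (ii).

Point masses are singular, so (ii) implies (iii). Finally, (iii) implies (i) by Theorems \ref{t:local}(iii) and \ref{t:range}.
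\end{proof}

\begin{rem}\label{r:example}
Let $x\ge0$ and $0<\eps_k\le1/2$. Let $\xi$ be the indicator of the union of the intervals $[x+(1-\eps_k)4^{-k},\,x+4^{-k}]$, $k\ge1$. This corresponds to a measure $\rho\in\cM$ with atoms at the points $x+4^{-k}$. For small $r>0$ we have $c\sqrt r\le|m(x-r)|\le1$, so $x$ is not an atom of $\sigma$. Hence $x$ is exceptional if and only if
\[
\liminf_{k\to\infty}\sum_{j\ge0}4^{-j}\eps_{k+j}>0 .
\]
So for $x>0$ all phases occur if $\eps_k\to0$, but not if $\eps_k=1/2$ for all $k$.

For $x=0$ and $\eps_k=1/2$, Theorem \ref{t:local}(iii) gives a compact Hankel operator for which $U$ has a.c.\ spectrum. Thus the condition in Theorem \ref{t:range} cannot be replaced by the singularity of $U$.
\end{rem}

\subsection{Uncountable spectrum}

\begin{prop}\label{p:tree}
Let $\rho\in\cM$. If every simple datum with measure $\rho$ is a Hankel datum, then $\rho$ and $\rho_1$ are purely atomic and there are no positive exceptional points. The converse is false.
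\end{prop}

\begin{proof}
Positive exceptional points are excluded by Theorem \ref{t:local}(iii). If $\rho$ has a continuous part $\rho_c\ne0$, take $\vf_1=1$ and $\vf(t)=\exp(i\rho_c([0,t]))$. Then $U=\vf(A)^*$ has a.c.\ spectrum, and $A_\infty=A|_{\cH_\ac}\ne0$. If $\rho_1$ has a continuous part, exchange the roles of the phases and use $A_\infty\ge A_1|_{\cH_\ac}\ne0$. It remains to construct a counterexample to the converse.

\emph{The measure.} Let $\cT$ be the rooted tree in which each vertex of depth $n-1$ has $n$ children. Give each vertex of depth $n$ the mass $2^{-n-1}/n!$. The total mass is $1$, and each vertex carries half of the mass of its subtree. Let $\cH$ be the corresponding $L^2$ space and $p=1$.

Number the vertices $0,1,2,\dots$ so that their depths $n_0,n_1,\dots$ do not decrease, and let $\cT_j$ be the subtree of the vertex $j$. For numbers $l_j>0$ with $l_{j+1}\le l_j/3$, let $A^{(k)}$ be multiplication by $2+\sum_{j=1}^kl_j\1_{\cT_j}$, and let $A=\lim A^{(k)}$. The values $x_j$ of $A$ at the vertices are distinct. So $p$ is cyclic, and $\rho$ is an atomic measure in $\cM$. We choose the $l_k$ inductively, each sufficiently small for the next two steps.

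\emph{The measure $\rho_1$ is atomic.} Let $\cH^{(k)}$ be the $(k+1)$-dimensional space of functions constant on the level sets of $A^{(k)}$. Let $h_0=p$, and let $h_k$ be a unit vector in $\cH^{(k)}\ominus\cH^{(k-1)}$. These vectors form an orthonormal basis of $\cH$.

On $\cH^{(k)}$ the operator $A^{(k-1)}-pp^*$ has simple eigenvalues. Indeed, $h_k$ is an eigenvector whose eigenvalue is an eigenvalue of $A^{(k-1)}$, while by cyclicity the eigenvalues on $\cH^{(k-1)}$ are simple and differ from those of $A^{(k-1)}$.

Put $g_0^{(0)}=h_0$ and $g_k^{(k-1)}=h_k$. For small $l_k$, the operator $A^{(k)}-pp^*$ then has an orthonormal eigenbasis $g_0^{(k)},\dots,g_k^{(k)}$ in $\cH^{(k)}$ with $\|g_j^{(k)}-g_j^{(k-1)}\|\le4^{-k}$. The limits $g_j$ are orthonormal eigenvectors of $A_1$, and
\begin{equation}\label{e:close}
\sum_j\|g_j-h_j\|\le\sum_{k\ge1}(k+1)4^{-k}<1 .
\end{equation}
So the isometry $h_j\mapsto g_j$ is onto, and $\rho_1$ is atomic.

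\emph{There are no exceptional points.} Step $k$ splits a level set of $A^{(k-1)}$ into $\cT_k$ and a remainder containing the parent of $k$. If the remainder has mass $M$, then $\cT_k$ has mass $\eps M$ with $\eps\le1/n_k$. Let $m_k$ be the function $m$ for $A^{(k)}$, and let $y_k=l_k\sqrt\eps$. As $l_k\to0$,
\[
l_k\,m_k(x_k+iy_k)\to M\Bigl(i\sqrt\eps-\frac1{1+i\sqrt\eps}\Bigr).
\]
The sine of the argument of this limit is less than $3\sqrt\eps$. Taking $l_k$ small, and all later $l_j$ much smaller, we ensure that
\[
\sin\arg m(x+iy_k)<3/\sqrt{n_k}\qquad\text{whenever }|x-x_k|\le\sum_{j>k}l_j .
\]
A point of $\supp\rho$ which is not an atom has the form $2+\sum l_j$, the sum being taken along an infinite path from the root. The last inequality applies to it for every $k$ on that path. So \eqref{e:angle} fails at each such point.

\emph{The phases.} Let $\Phi$ be multiplication by $(-1)^{\text{depth}}$, and let $\Phi_1h_j=(-1)^{n_j}h_j$. Choose the phases so that $\vf(A)=\Phi$ and $\vf_1(A_1)g_j=(-1)^{n_j}g_j$. By \eqref{e:close}, $U\equiv\Phi_1\Phi$.

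Identify the functions depending only on the depth with the Hardy space $H^2$, sending the normalized indicator of level $n$ to $z^n$. Then $(\Phi g)(z)=g(-z)$. The function $2^{n/2}(\1_{\text{depth}=n}-\1_{\text{depth}>n})$ corresponds to $z^n\Theta(z)$, where
\[
\Theta(z)=\frac{2^{-1/2}-z}{1-2^{-1/2}z}.
\]
This function has mean zero on the subtree of each vertex of depth $n$, and is constant on the subtrees of its children. So it is a combination of the $h_j$ with $n_j=n+1$. Hence $\Phi_1(\Theta g)=-\Theta(z)g(-z)$. Also $p$ spans $H^2\ominus\Theta H^2$, and $\Phi_1p=p$.

Thus $H^2$ reduces $\Phi_1\Phi$. On the subspace $\Theta(-z)H^2$, of codimension one, $\Phi_1\Phi$ is multiplication by $\vartheta(z)=-\Theta(z)/\Theta(-z)$. This is a non-constant unimodular rational function, so multiplication by it on $L^2(\T)$ is absolutely continuous.

If $\Phi_1\Phi|_{H^2}$ were singular, Lemma \ref{l:scat} for the embedding $H^2\subset L^2(\T)$ would give $P_+\vartheta^{n}\to0$ and $P_+\vartheta^{-n}\to0$, where $P_+$ is the Szeg\H o projection. But $\|P_+\vartheta^n\|^2+\|P_+\overline{\vartheta^n}\|^2\ge1$. So $\Phi_1\Phi$ has a.c.\ spectrum, and by Lemma \ref{l:scat} with $X=I$ so does $U$. As $A\ge2I$, we have $A_\infty\ne0$, and the datum is not a Hankel datum.
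\end{proof}

\section{Relation to previous work}

\subsection{The spectral data}
In the compact case the measures $\nu_x$ are the finitely supported measures of \cite{LT}, reflected when $x$ is an atom of $\rho$. Their relation to the Blaschke products of \cite{GG2}, through Clark measures, is explained in \cite{LT}. Extensions to point spectrum and to singular spectrum were anticipated at the end of the introduction of \cite{GPT}, where the a.c.\ case with multiplicity was left open.

The description of one symmetric conjugate-linear operator with a cyclic vector by a measure and a function $|\psi|\le1$ is due to Pushnitski and \v Stampach \cite{PS}. The model \eqref{e:model2} is of the same kind. What we add is the space $\cL$, which allows this description to be applied to the pair $J$, $J_1$.

\subsection{The range}
Condition (i) of Theorem \ref{t:countable} holds whenever every positive point of $\supp\rho$ is an atom of $\sigma$. So the theorem covers the compact case \cite{GG2,LT} and the case of finite spectrum \cite{GP2}, with singular measures in place of inner functions.

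The operator $U$, and the use of trace class scattering in this problem, come from \cite{GPT}. There, for simple data whose phases satisfy a H\"older type condition at the origin, stability is reduced to the singularity of $U$, and smooth phases are analyzed explicitly. Theorem \ref{t:range} needs neither simplicity nor regularity, and Remark \ref{r:example} shows that the criterion itself has to change. Corollary \ref{c:smooth} extends the explicit analysis to phases with singularities.

The operator $A_\infty$ is a symbol of $A$ in the sense of Carey and Pincus \cite{CP}. The principle used in Theorem \ref{t:local}(ii), that cut-offs with small trace norm commutators exclude a.c.\ spectrum, appears in \cite{Vo} and \cite{SS}. That $f(A)-f(A_1)$ can have a.c.\ spectrum when $f$ has a jump is known from the analysis of Krein's example in \cite{KM}. That analysis concerns one explicit pair with a.c.\ spectrum, while Theorem \ref{t:local}(iii) applies to any measure at any exceptional point.

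\section{Appendix: Proof of Lemma \ref{l:tune}}

We write \eqref{e:Jost} as an equation for the ratios $u_{n+1}/u_n$ and expand in powers of $z$. Positive modes are solved forward in $n$, and the others backward. Two modes are left over for each $n$, and they determine $a_n$ and $b_n$.

\subsection{The equation for the ratios}
Let $\cW$ be the Banach algebra of Laurent series $\phi=\sum_j\phi_jz^j$ with real coefficients and norm $\|\phi\|=\sum_j2^{|j|}|\phi_j|$. This norm dominates the supremum over $1/2\le|z|\le2$. Since $\|z+1/z\|=4$, the Cauchy estimates in $|\lambda|\le5$ give
\[
\|Y_{nk}(s,b;z+1/z)\|\le5\cdot10^{-6}\,4^{-|n-k|}.
\]

Let $\eta=10^{-3}$. Let $\mathcal Z$ be the set of sequences $(s_n,b_n,d_n,\phi_n)_{n\ge0}$ with $(s,b)\in\Pi$, $d_n\in\R$, $\phi_n=\sum_j\phi_{n,j}z^j\in\cW$, and
\[
|b_n|\le2\eta,\qquad |d_n|\le2\eta,\qquad \|\phi_n\|\le\eta .
\]
In the topology of convergence of all real coordinates, $\mathcal Z$ is compact and convex. For a point of $\mathcal Z$ put
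\[
a_n=\sqrt{1+d_n},\qquad g_n=\frac{z+\phi_n}{a_n},\qquad u_0=1,\quad u_{n+1}=g_nu_n .
\]
The norms of $g_n$, $1/g_n$ and $1/(z+\phi_n)$ are at most $3$. So $F_n:=\sum_kY_{nk}u_k/u_n$ satisfies $\|F_n\|\le35\cdot10^{-6}$.

For $n\ge1$, row $n$ of \eqref{e:Jost} divided by $u_n$ reads
\[
a_ng_n+a_{n-1}/g_{n-1}+b_n-z-1/z+F_n=0 .
\]
Equivalently,
\begin{equation}\label{e:row}
\phi_n-z^{-2}\phi_{n-1}+b_n+d_{n-1}z^{-1}+N_n=0,
\end{equation}
where
\[
N_n:=F_n+\frac{\phi_{n-1}(\phi_{n-1}-d_{n-1}z)}{z^2(z+\phi_{n-1})},\qquad
\|N_n\|\le35\cdot10^{-6}+60\eta^2\le\eta/4 .
\]

\subsection{The fixed point}
Define a map $(s,b,d,\phi)\mapsto(s',b',d',\phi')$ by $b_0'=0$, $\phi'_{0,j}=0$ for $j\ge1$, and
\begin{align*}
\phi'_{n,j}&=\phi_{n-1,j+2}-N_{n,j} &&(n\ge1,\ j\ge1),\\
\phi'_{n,j}&=\phi_{n+1,j-2}+N_{n+1,j-2} &&(n\ge0,\ j\le0),\\
b'_n&=\phi_{n-1,2}-\phi_{n,0}-N_{n,0} &&(n\ge1),\\
d'_n&=\phi_{n,1}-\phi_{n+1,-1}-N_{n+1,-1} &&(n\ge0),\\
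s'_n&=a_n/\omega_n(s,b) &&(n\ge0).
\end{align*}
In the first two lines each shift of the index $j$ gains a factor $1/4$ in the norm. So
\[
\|\phi'_n\|\le\frac\eta4+\frac\eta4+\frac\eta4+\frac\eta{16}<\eta .
\]
Also $|b'_n|,|d'_n|\le2\eta$ and $1/(2C_0)\le s'_n\le2C_0$. Thus the map sends $\mathcal Z$ to itself.

The map is continuous. Indeed, on a ball of $\cW$, convergence of the coefficients implies uniform convergence on $\T$. The series for $F_n$ converges uniformly on $\mathcal Z\times\T$. So every coefficient $N_{n,j}$ is continuous on $\mathcal Z$.

By the Schauder--Tychonoff theorem there is a fixed point. At this point $a_n=s_n\omega_n(s,b)$, and all Laurent coefficients of the left side of \eqref{e:row} vanish. Row $0$ of \eqref{e:Jost} holds with $h=-1/z+\phi_0+F_0$, and $|h+1/z|\le2\eta$. Finally, for $1/2<|z|<3/4$ we have $|g_n(z)|\le(3/4+\eta)/\sqrt{1-2\eta}<1$, so $u(z)\in\ell^2$. \qed

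\end{document}
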